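\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\conn}{Conn}
\DeclareMathOperator{\Pa}{Part}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{center}\LARGE{A short proof of the equivariant Blakers-Massey Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}

\begin{quote}
\textsc{Abstract}. We give a short and self-contained proof of Dotto's Blakers-Massey Theorem for cubes of spaces indexed by a finite $G$-set, where $G$ is a discrete group. The passage from the trivial group to $G$ is a single extension problem over a subdivided simplex. We also prove the case of the trivial group, which is due to Goodwillie. It follows from an estimate for cubes of subcomplexes, in which the partitions of the indexing set arise from counting repeated cells only once.
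\end{quote}

\section*{Introduction}

The Blakers-Massey Theorem measures how far a homotopy pushout square is from being a homotopy pullback. It was extended to strongly cocartesian cubes in \cite{BW} and \cite{ES}, and Goodwillie \cite[2.5]{calcII} treated cubes whose faces are cocartesian only in a range. In \cite{Dotto} Dotto proved a version in which a group permutes the directions of the cube, and he applied it to equivariant suspensions and to configuration spaces. The present paper simplifies the proof of this theorem.

Let $G$ be a discrete group and $J$ a non-empty finite $G$-set. We write $\cP(J)$ for the poset of subsets of $J$, and $\cP_0(J)$ and $\cP_1(J)$ for the posets of non-empty and of proper subsets. A $J$-cube is a functor $X\colon\cP(J)\to\Top$ together with maps $g\colon X_U\to X_{gU}$, natural in $U$ and compatible with the unit and the product of $G$. It comes with $G$-maps
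\[\phi\colon X_\emptyset\longrightarrow\holim_{\cP_0(J)}X\qquad\qquad\psi\colon\hocolim_{\cP_1(J)}X\longrightarrow X_J.\]
The cube is $\nu$-cartesian if $\phi^H$ is $\nu(H)$-connected for every $H\leq G$, and $\nu$-cocartesian if the same holds for $\psi$.

Let $\Pa_H(J)$ be the set of partitions of $J$ into non-empty $H$-invariant subsets, and let $H_U$ be the stabilizer in $H$ of a subset $U\subset J$. If $H_U\neq H$, let $\Eff_H(U)$ be the set of all subgroups of $H_U$. If $H_U=H$, let it be the set of subgroups $L\leq H$ with $U/L\neq U/H$. The following is \cite[2.1.3]{Dotto}, and we prove it in \S\ref{secBM}.

\begin{theorem*}[Equivariant Blakers-Massey]
Let $X$ be a $J$-cube. Assume that, for all $H\leq G$, the face $X|_{\cP(U)}$ on each non-empty $H$-invariant $U\subset J$ is $\nu^U$-cocartesian, and that $\nu^U\leq\nu^V$ for any two such subsets $U\subset V$. Then $X$ is $\nu$-cartesian, where $\nu(H)$ is the smaller of
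\begin{align*}
\nu_1(H)&=\min_{\{T_\alpha\}\in\Pa_H(J)}\Big\{\sum_\alpha\nu^{T_\alpha}(H)\Big\}-|J/H|+1,\\
\nu_2(H)&=\min_{\emptyset\neq U\subset J}\ \min_{L\in\Eff_H(U)}\big\{\conn X_U^L-|U/L|+1\big\}.
\end{align*}
\end{theorem*}

Dotto's proof, which is the only one we know, studies the restriction map from $(\holim X)^H$ to the homotopy limit of the cube of fixed points $X^H$. It uses the model structure of \cite{DM} to show that this map is a fibration. It identifies the fibers, under a hypothesis on $\pi_0$, with spaces of pointed natural transformations, and it bounds their connectivity by an obstruction theory for cofibrant $G$-diagrams \cite[1.3.3, 1.3.4, A.1.1]{Dotto}. Goodwillie's theorem is then quoted for $X^H$.

We keep Dotto's idea of treating $X^H$ first, and our count of dimensions is the one underlying his obstruction theory. The simplification is to solve one lifting problem for $\phi^H$ directly. Once it is solved for $X^H$, what remains is to extend finitely many maps from spheres to discs. No model structure, fibration, basepoint or hypothesis on $\pi_0$ is involved. A reader who takes Goodwillie's theorem as given, as \cite{Dotto} does, needs only \S\ref{secfixed} and \S\ref{secBM}.

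Goodwillie's theorem is itself a special case of the theorem above, so we prove it too. We deduce it in \S\ref{seccells} from the following estimate, which needs neither partitions nor a monotonicity hypothesis.

\begin{theorem*}
Let $V_1,\dots,V_n$ be subcomplexes of a CW-complex $W$. The cube of their intersections is $(1-n+\omega)$-cartesian, where $\omega$ is the least value of
\[\sum_{e\in\{e_1,\dots,e_n\}}(\dim e-1)\]
over all choices of cells $e_s\not\subset V_s$. A cell which is chosen several times is counted once.
\end{theorem*}

The proof in \cite{calcII} (see also \cite[Ch.~6]{MV}) makes two reductions: from general cubes to strongly cocartesian ones, and from these to cubes with one cell in each direction. The estimate above replaces both by a single induction, which splits a subcomplex inclusion in two or discards a repeated subcomplex. For the remaining case of one cell in each direction we follow Goodwillie \cite[2.7]{calcII}, who applies general position to a space of paths and then inducts on $n$. We give that argument in full in \S\ref{secone}. Munson \cite{Munson} has an alternative to its general position step, based on subdivision.

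References to \cite{Dotto} use the numbering of the arXiv version. We do not discuss the equivariant Theorem $B$ of that paper.

\tableofcontents

\section{Preliminaries on cubes of spaces}

\subsection{Equivariant cubes and their fixed points}\label{secfixed}

Spaces are compactly generated Hausdorff, and $I=[0,1]$. Connectivities lie in $\mathbb{Z}\cup\{\infty\}$, and an empty minimum is $\infty$. A space is $c$-connected if every map to it from $\partial D^{j+1}$ extends over $D^{j+1}$ for $-1\leq j\leq c$, and $\conn$ denotes the largest such $c$.

A \emph{lifting problem} of dimension $m\geq 0$ for a map $\phi\colon A\to B$ consists of maps $a\colon\partial D^m\to A$ and $b\colon D^m\to B$ with $b|_{\partial D^m}=\phi a$. A solution is an extension $\bar a\colon D^m\to A$ of $a$, together with a homotopy from $b$ to $\phi\bar a$ relative to $\partial D^m$. The map $\phi$ is $c$-connected if all lifting problems of dimension at most $c$ have solutions. In particular every map is $(-1)$-connected.

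We use the Bousfield-Kan models for homotopy limits and colimits. The classifying space $B\cP_0(J)$ is the barycentric subdivision of the simplex with vertex set $J$. Its simplices are the chains
\[\sigma=(\emptyset\neq U_0\subsetneq\dots\subsetneq U_p),\]
and we put $\max\sigma=U_p$. The homotopy limit of a $J$-cube $X$ over $\cP_0(J)$ is the space of natural transformations from $U\mapsto B\cP_0(U)$ to $X$, with $G$ acting by conjugation. Thus a map $Z\to\holim_{\cP_0(J)}X$ is a family of maps
\[f_\sigma\colon Z\times\sigma\longrightarrow X_{\max\sigma}\]
which is \emph{compatible}: on a face $\tau$ of $\sigma$, the map $f_\sigma$ is $f_\tau$ followed by $X_{\max\tau}\to X_{\max\sigma}$. The map lands in the $H$-fixed points exactly when the family is \emph{equivariant}, that is, when $f_{h\sigma}(z,ht)=hf_\sigma(z,t)$ for all $h\in H$.

The members of a chain have different cardinalities. Hence a group element which preserves a chain preserves each of its members, and it fixes the corresponding simplex pointwise.

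The $H$-invariant subsets of $J$ form a poset $\cP(J)^H\cong\cP(J/H)$. The spaces $X_U^H$ form an ordinary $J/H$-cube $X^H$ on this poset. A map from $Z$ to its homotopy limit is a compatible family of maps $Z\times\sigma\to X^H_{\max\sigma}$, indexed by the $H$-fixed simplices only.

For $H$-invariant $U$ we have the familiar identity (compare \cite[1.2.1]{Dotto})
\begin{equation}\label{fixedcolim}
\Big(\hocolim_{\cP_1(U)}X\Big)^H=\hocolim_{\cP_1(U)^H}X^H.
\end{equation}
Indeed, a point of $\hocolim_{\cP_1(U)}X$ is given uniquely by a chain $U_0\subsetneq\dots\subsetneq U_p$ in $\cP_1(U)$, an interior point of the $p$-simplex, and a point $x\in X_{U_0}$. It is $H$-fixed exactly when all the $U_i$ and $x$ are. The topologies agree because each $X_V^H$ is closed in $X_V$.

\subsection{Maps of cubes}\label{secmaps}

This subsection involves no group action, and it is used only in \S\ref{seccells} and \S\ref{secone}. We need three textbook facts (see \cite{Hatcher}, \cite{MV} and \cite{DI}).
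\begin{enumerate}[label=(\alph*)]
\item Homotopy limits and colimits preserve pointwise weak equivalences.
\item For a finite cover of a space by open sets, or of a CW-complex by subcomplexes, the map from the homotopy colimit of the intersections to the whole space is a weak equivalence.
\item A $c$-connected map out of a CW-complex extends to a weak equivalence after attaching cells of dimension greater than $c$.
\end{enumerate}

A map $X\to Y$ of $S$-cubes is the same as a cube with one more direction. We call it $c$-cartesian if that cube is, and ``cartesian'' means $\infty$-cartesian. The following formal properties are from \cite[\S1]{calcII}.

\begin{lemma}\label{formal}
Let $X\to Y\to Z$ be maps of $S$-cubes.
\begin{enumerate}[label=\roman*)]
\item An identity map is cartesian.
\item If $X\to Y$ and $Y\to Z$ are $c$-cartesian, so is $X\to Z$.
\item If $X$ is cartesian and $Y$ is $(c+1)$-cartesian, then $X\to Y$ is $c$-cartesian.
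\item If the cube of homotopy fibers of $X\to Y$ is $c$-cartesian over one point in each path component of $Y_\emptyset$, then $X\to Y$ is $c$-cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda X=\holim_{\cP_0(S)}X$. Adding a vertex to a simplex forms its cone, so the map $\phi$ of the cube $X\to Y$ is the map to the homotopy pullback
\[\phi\colon X_\emptyset\longrightarrow\lambda X\times^h_{\lambda Y}Y_\emptyset.\]
This gives i). The corresponding map for $X\to Z$ is equivalent to $\phi$ followed by a homotopy base change of the map for $Y\to Z$, which gives ii). In iii), the projection from the homotopy pullback to $\lambda X$ is $(c+1)$-connected, and its composite with $\phi$ is a weak equivalence. Hence $\phi$ is $c$-connected. Finally, $\phi$ is a map over $Y_\emptyset$. On homotopy fibers it induces $F_\emptyset\to\lambda F$, where $F$ is the cube of homotopy fibers. This gives iv).
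\end{proof}

\section{The Blakers-Massey Theorems}

\subsection{The equivariant Blakers-Massey Theorem}\label{secBM}

We state the theorem one subgroup at a time. The version in the introduction follows by applying it to each $H$.

\begin{theorem}\label{BM}
Let $X$ be a $J$-cube and $H\leq G$. Assume that for each non-empty $H$-invariant $U\subset J$ the map $(\hocolim_{\cP_1(U)}X)^H\to X_U^H$ is $\nu^U(H)$-connected, and that $\nu^U(H)\leq\nu^V(H)$ for such subsets $U\subset V$. Then
\[\phi\colon X_\emptyset^H\longrightarrow\Big(\holim_{\cP_0(J)}X\Big)^H\]
is $\min\{\nu_1(H),\nu_2(H)\}$-connected.
\end{theorem}

For the trivial group this is the following statement, which we prove in \S\ref{seccells} and \S\ref{secone}.

\begin{theorem}[{\cite[2.5]{calcII}}]\label{Good}
Let $S$ be a set with $n\geq1$ elements and $X$ an $S$-cube. Assume that $X|_{\cP(T)}$ is $k(T)$-cocartesian for each non-empty $T\subset S$, and that $k(T)\leq k(T')$ for $T\subset T'$. Then $X$ is
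\[\Big(1-n+\min_{\{T_\alpha\}}\sum_\alpha k(T_\alpha)\Big)\text{-cartesian},\]
where $\{T_\alpha\}$ ranges over the partitions of $S$ into non-empty subsets.
\end{theorem}

\begin{proof}[Proof of \ref{BM}]
Let $(a,b)$ be a lifting problem for $\phi$ of dimension $m\leq\min\{\nu_1(H),\nu_2(H)\}$, and put $E=D^m\times I$.

Keeping only the $H$-fixed simplices in the family $b$ gives a lifting problem for the cube $X^H$. By \eqref{fixedcolim} and Theorem \ref{Good} this cube is $\nu_1(H)$-cartesian, so that problem has a solution. The solution consists of an extension $\bar a\colon D^m\to X_\emptyset^H$ of $a$ and of compatible maps
\[F_\sigma\colon E\times\sigma\longrightarrow X^H_{\max\sigma}\qquad\text{for the $H$-fixed simplices $\sigma$.}\]
Define $\beta\colon\partial E\to(\holim_{\cP_0(J)}X)^H$ to be $b$ on $D^m\times 0$, $\phi\bar a$ on $D^m\times1$, and $\phi a$ on $\partial D^m\times I$. Each $F_\sigma$ extends $\beta_\sigma$. To solve the original problem we must extend $\beta$ over $E$. That is, we must complete the $F_\sigma$ to a compatible equivariant family extending $\beta$.

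We do so by induction on the dimension of the simplices, one orbit at a time. Let $\sigma=(U_0\subsetneq\dots\subsetneq U_p=U)$ have stabilizer $L\neq H$ in $H$. The map $\beta_\sigma$ and the maps $F_\tau$ on the proper faces of $\sigma$ glue to a map
\begin{equation}\label{sphere}
S^{m+p}\cong\partial(E\times\sigma)\longrightarrow X_U^L.
\end{equation}
Its values are $L$-fixed because the maps being glued are equivariant and $L$ fixes $\sigma$ pointwise.

The $U_i$ are $p+1$ distinct, nested, non-empty unions of $L$-orbits in $U$, so $p\leq|U/L|-1$. Moreover $L$ belongs to $\Eff_H(U)$. If $H_U\neq H$, this holds because $L\leq H_U$. If $H_U=H$, it holds because some $U_i\subset U$ is $L$-invariant but not $H$-invariant, so that $U/L\neq U/H$. Therefore
\[m+p\ \leq\ \nu_2(H)+|U/L|-1\ \leq\ \conn X_U^L,\]
and \eqref{sphere} extends to a map $F_\sigma\colon E\times\sigma\to X_U^L$.

On the rest of the orbit set $F_{h\sigma}(z,ht)=hF_\sigma(z,t)$. This is well defined because $\sigma$ and the values of $F_\sigma$ are fixed by $L$. It agrees with $\beta$ and with the maps on lower dimensional simplices because these are equivariant. This completes the induction.
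\end{proof}

\subsection{Cubes of subcomplexes and Goodwillie's Theorem}\label{seccells}

Let $S$ have $n\geq1$ elements, and let $\{V_s\}_{s\in S}$ be subcomplexes of a CW-complex $W$. Their cube of intersections has vertices
\[W_U=\bigcap_{s\notin U}V_s,\qquad W_S=W.\]
A \emph{selection} assigns to each $s\in S$ an open cell $e_s$ of $W$ outside $V_s$. Its \emph{weight} is the sum of $\dim e-1$ over the distinct cells $e$ which occur.

\begin{prop}\label{cells}
The cube of intersections is $(1-n+\omega)$-cartesian, where $\omega$ is the least weight of a selection.
\end{prop}

We will reduce this to the following special case.

\begin{lemma}\label{onecell}
Let $W$ be obtained from a finite CW-complex $Y$ by attaching cells $e_1,\dots,e_n$ to $Y$, with $\dim e_i=k_i+1$. Then the cube $U\mapsto Y\cup\bigcup_{i\in U}e_i$ is $(1-n+\sum_ik_i)$-cartesian.
\end{lemma}

The three statements are proved together by induction on $n$. Lemma \ref{onecell} for $n$ uses Theorem \ref{Good} for $n-1$. Proposition \ref{cells} for $n$ uses the lemma for $n$ and the proposition for $n-1$. Theorem \ref{Good} for $n$ uses the proposition for $n$. When $n=1$ no earlier case is used.

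\begin{proof}[Proof of \ref{Good}]
We build a CW-complex $W$ whose cells are labelled by subsets of $S$. The cells with label contained in $U$ will form a subcomplex $W_U$, with a weak equivalence $W_U\to X_U$ natural in $U$.

Begin with a CW-approximation $W_\emptyset\to X_\emptyset$. Suppose that $W_U$ has been built for all $U\subsetneq T$. By (a) and (b), the map $\bigcup_{U\subsetneq T}W_U\to X_T$ is $k(T)$-connected. By (c) we obtain $W_T$ by attaching cells of dimension greater than $k(T)$, and we give them the label $T$.

The resulting cube is equivalent to $X$, and it is the cube of intersections of the subcomplexes $V_s=W_{S\setminus s}$. A selection partitions $S$ into the sets $T_e=\{s\mid e_s=e\}$, one for each cell $e$ that occurs. The label $T$ of $e$ contains $T_e$, so
\[\dim e-1\geq k(T)\geq k(T_e).\]
The weight of the selection is thus at least $\sum_ek(T_e)$, and Proposition \ref{cells} gives the result.
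\end{proof}

\begin{proof}[Proof of \ref{cells}]
A lifting problem for the cube is given by a map $D^m\times B\cP_0(S)\to W$, which lands in a finite subcomplex. Intersecting everything with this subcomplex can only remove selections, so we may assume that $W$ is finite. We induct on $N=\sum_sN_s$, where $N_s$ is the number of cells outside $V_s$.

If some $N_s$ is zero, the cube is an identity map in the direction $s$, and it is cartesian by \ref{formal} i).

If some $N_s$ is at least two, choose a subcomplex $V_s\subsetneq V'\subsetneq W$. In the direction $s$ our cube is the composite of two cubes of intersections. The first is that of $V'$, with the subcomplexes $V_s$ and $V'\cap V_t$ for $t\neq s$. The second is that of $W$, with $V'$ in place of $V_s$. Both have smaller $N$, and their selections are selections for the original cube. We conclude by \ref{formal} ii).

We are left with the case where each $V_s$ is the complement of one cell $e_s$, so that there is exactly one selection. Suppose that $e_s=e_t$ for some $s\neq t$, and view the cube as a map of $(S\setminus t)$-cubes. The source lies inside $V_t=V_s$. It is therefore an identity map in the direction $s$, and it is cartesian. The target is the cube of intersections of $\{V_r\}_{r\neq t}$ in $W$, whose only selection still has weight $\omega$. By the case $n-1$ the target is $(2-n+\omega)$-cartesian, and we conclude by \ref{formal} iii).

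Finally suppose that the $e_s$ are distinct. Since each $W\setminus e_s$ is a subcomplex, the boundaries of all these cells lie in $W_\emptyset$. This is the situation of Lemma \ref{onecell}.
\end{proof}

\subsection{One cell in each direction}\label{secone}

The argument below is that of \cite[2.3, 2.7]{calcII}. Cells of dimension zero are handled as in \cite{Munson}. The final deformation is the cut-off device of the usual proof of homotopy excision \cite[4.23]{Hatcher}.

\begin{proof}[Proof of \ref{onecell}]
For $n=1$ this is cellular approximation. Let $n\geq2$, and order the cells so that $k_n$ is largest. If $k_n\leq0$ the asserted connectivity is negative and there is nothing to prove, so assume $k_n\geq1$.

Identify $e_i$ with $\mathbb{R}^{k_i+1}$, and let $p_i$ be its origin. We may replace the cube by the equivalent cube $U\mapsto W\setminus\{p_i\mid i\notin U\}$. Every path component of its vertex at $\{n\}$ meets $Y$. By \ref{formal} iv) it is then enough to prove the same estimate for the cube $F$ of homotopy fibers in the direction $n$, over any point $w\in Y$. For $U\subset\{1,\dots,n-1\}$, the space $F_U$ consists of the paths $\gamma\colon I\to W$ such that
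\[\gamma(0)\neq p_n,\qquad\gamma(1)=w,\qquad\gamma\text{ misses }p_i\text{ for all }i<n\text{ with }i\notin U.\]
If some $e_i$ is a $0$-cell, then no path ending at $w$ meets it. In that case $F$ is an identity map in the direction $i$, and it is cartesian. So assume that all $k_i\geq0$.

We claim that for non-empty $T\subset\{1,\dots,n-1\}$ the face $F|_{\cP(T)}$ is $\kappa(T)$-cocartesian, where
\[\kappa(T)=k_n-1+\sum_{i\in T}k_i.\]
The claim implies the lemma. Indeed $\kappa$ is monotone, so Theorem \ref{Good} applies to the $(n-1)$-cube $F$, and a partition with $q\geq1$ parts contributes
\[2-n+q(k_n-1)+\sum_{i<n}k_i\ \geq\ 1-n+\sum_{i\leq n}k_i.\]

To prove the claim, let $A\subset F_T$ be the open set of paths which miss at least one $p_i$ with $i\in T$. It is covered by the open sets $F_{T\setminus i}$, whose intersections are the $F_U$ with $U\subsetneq T$. By (b) it suffices to deform any map of pairs
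\[f\colon(D^m,\partial D^m)\longrightarrow(F_T,A),\qquad m\leq\kappa(T),\]
through maps of pairs to a map into $A$. We regard $f$ as a map $D^m\times I\to W$, and we put $T'=T\cup\{n\}$.

First we arrange that no path $f(y,-)$ meets all the points $p_i$ with $i\in T'$. For $i\in T'$ let $C_i\subset D^m\times I$ be the compact preimage of the closed ball of radius $2$ in $e_i$. Given $0<\epsilon<1$, choose polynomial maps $g_i\colon\mathbb{R}^{m}\times\mathbb{R}\to\mathbb{R}^{k_i+1}$ with $|g_i-f|<\epsilon$ on $C_i$. The polynomial map
\[\big(y,(t_i)_{i\in T'}\big)\longmapsto\big(g_i(y,t_i)\big)_{i\in T'}\]
has a source of dimension $m+|T'|$ and a target of dimension $\kappa(T)+1+|T'|$, so its image has measure zero. After adding small constants to the $g_i$ we may assume that it misses the origin.

Let $\rho\colon[0,2]\to I$ be continuous, equal to $1$ on $[0,1]$ and to $0$ at $2$. On each $C_i$, move $f$ along straight lines to $f+\rho(|f|)(g_i-f)$. This homotopy fixes the endpoint $w$ and avoids the $p_j$ with $j\notin T'$. The remaining requirements are that no path starts at $p_n$ and that the paths over $\partial D^m$ lie in $A$. These are open conditions, so by compactness they hold throughout the homotopy when $\epsilon$ is small. The new map can take the value $p_i$ only where $|f|<\epsilon$, and there it equals $g_i$. Hence it has the required property, and we call it $f$ again.

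Now the closed subsets
\[B_0=\partial D^m\cup\{y\mid f(y,-)\text{ meets }p_n\},\qquad B_1=\{y\mid f(y,-)\notin A\}\]
of $D^m$ are disjoint. Choose a continuous $u\colon D^m\to I$ which is $0$ on $B_0$ and $1$ on $B_1$. For $\theta\in I$, restrict the path $f(y,-)$ to the interval $[\theta u(y),1]$ and reparametrize it linearly. This homotopy is constant over $\partial D^m$. It stays in $F_T$, because only paths which miss $p_n$ are shortened. At $\theta=1$ the paths over $B_1$ are constant at $w$, so they lie in $A$. All other paths were in $A$ from the start, and shortening keeps them there. This proves the claim.
\end{proof}

\begin{thebibliography}{Mun14}

\bibitem[BW56]{BW} M.~G. Barratt and J.~H.~C. Whitehead, \emph{The first non-vanishing group of an $(n+1)$-ad}, Proc. London Math. Soc. (3) \textbf{6} (1956), 417--439.

\bibitem[DI04]{DI} D.~Dugger and D.~C. Isaksen, \emph{Topological hypercovers and $\mathbb{A}^1$-realizations}, Math. Z. \textbf{246} (2004), 667--689.

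\bibitem[DM16]{DM} E.~Dotto and K.~Moi, \emph{Homotopy theory of $G$-diagrams and equivariant excision}, Algebr. Geom. Topol. \textbf{16} (2016), 325--395.

\bibitem[Dot16]{Dotto} E.~Dotto, \emph{Equivariant diagrams of spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 1157--1202. arXiv:1502.05725.

\bibitem[ES87]{ES} G.~Ellis and R.~Steiner, \emph{Higher-dimensional crossed modules and the homotopy groups of $(n+1)$-ads}, J. Pure Appl. Algebra \textbf{46} (1987), 117--136.

\bibitem[Goo92]{calcII} T.~G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.

\bibitem[Hat02]{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Mun14]{Munson} B.~A. Munson, \emph{A purely homotopy-theoretic proof of the Blakers-Massey theorem for $n$-cubes}, Homology Homotopy Appl. \textbf{16} (2014), no.~1, 333--339.

\bibitem[MV15]{MV} B.~A. Munson and I.~Voli\'c, \emph{Cubical homotopy theory}, New Mathematical Monographs, vol.~25, Cambridge University Press, 2015.

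\end{thebibliography}

\end{document}
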